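# Uniqueness of Equilibrium in Two-Bidder All-Pay Auctions when Types Are Correlated

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study all-pay auctions with two, possibly asymmetric, bidders whose types are arbitrarily correlated and whose values are private, common, or a product of the two. Equilibria of such auctions need not be monotone, and their uniqueness has been open outside special cases. We show that the equilibrium is generically unique. With finitely many types, this holds under an explicit nondegeneracy condition, and the equilibrium is piecewise uniform. With a continuum of types, the equilibrium is unique and pure for a residual set of densities. For every prior, the two bidders have the same suitably weighted distribution of positive bids. This distribution is the same in all equilibria and has a nonincreasing density. Examples show that neither genericity nor the restriction on values can be dropped.

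## 1 Introduction

This paper concerns all-pay auctions between two bidders whose private information is correlated. Two firms racing for a patent, for instance, are likely to receive related news about what it is worth. We ask whether such an auction has a unique equilibrium.

To see the difficulty, let each bidder value the prize at 4 or 8, with equal probability, and let the two values agree with probability 3/4. A high value is then partly bad news, because it signals a strong opponent. In equilibrium, the low type bids uniformly on $[0,16/5]$. The high type does the same with probability $1/5$ and otherwise bids uniformly on $[16/5,8]$. The equilibrium is not monotone, so one cannot solve for it by lining up the types in order. It is known to be the only symmetric equilibrium (Chi, Murto and Välimäki, 2019). Our results imply that there is no other equilibrium at all. They also imply that uniqueness holds for almost every prior when the bidders have different and arbitrarily large finite sets of values.

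Uniqueness is well understood when higher types bid more. It holds under complete information (Hillman and Riley, 1989) and with independent private values (Amann and Leininger, 1996), for which Ding (2026) has recently removed the regularity assumptions. With correlation, Krishna and Morgan (1997) construct a symmetric monotone equilibrium under a condition that limits the strength of affiliation. Siegel (2014) proves uniqueness for asymmetric bidders with finitely many types under a similar condition. Lu and Parreiras (2017) give conditions for the existence and uniqueness of a monotone equilibrium with continuous types. Einy et al. (2017) do so for common values and connected information partitions, and find that the two bidders then have the same bid distribution.

Without monotonicity, the available characterizations concern symmetric equilibria of symmetric auctions. Rentschler and Turocy (2016) give a procedure that searches for these equilibria, and show that the search can be complex. Chi, Murto and Välimäki (2019) solve the case of binary signals. Chi (2018) finds multiple symmetric equilibria in a model with a binary common value. To our knowledge, there is no general uniqueness result for asymmetric auctions with unrestricted correlation.

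We provide one for the case in which each bidder's value is the product of a common factor and a factor that he knows. This class contains private values and common values. Theorem 1 holds for every prior. It says that, after a natural weighting, both bidders have the same distribution of positive bids in all equilibria, and that its density is nonincreasing. Theorems 2 and 3 establish generic uniqueness for finite and continuous types, respectively. The monotonicity of the density gives the equilibrium an order when the types no longer do.

Our starting point is that the auction is strategically equivalent to a zero-sum game, in the sense of Moulin and Vial (1978). This device is not new. Haimanko (2022) uses it to prove existence in common-value contests whose success function is continuous away from zero. Existence in all-pay auctions with interdependent types, and the irrelevance of the tie-breaking rule, are established by Haimanko (2023). Our Proposition 1 is a version of these results for arbitrary priors, and we regard it as preliminary. The main new step compares an upward deviation of one bidder with a downward deviation of the other. They transfer the prize on exactly the same event, so adding the two incentive constraints eliminates the information structure.

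Section 2 presents the model. Section 3 derives the distribution of bids, and Sections 4 and 5 prove uniqueness. Section 6 gives two applications and Section 7 concludes. The remaining proofs are in the Appendix.

## 2 The model

There are two bidders, $i=1,2$, and $j$ denotes the opponent of $i$. Bidder $i$ observes a type $t_i$ in a standard Borel space $T_i$. The pair $t=(t_1,t_2)$ is drawn from a prior $P$, with marginals $P_i$ and conditional distributions $P(\cdot\mid t_i)$. We place no restriction on $P$.

The bidders simultaneously choose bids $b_i\ge0$, and both pay their bids. The higher bidder receives the prize, which is worth $v_i(t)$ to bidder $i$. Bidder 1 wins a tie with probability $\lambda\in[0,1]$.

Except in Remark 2, we assume that values are *separable*:
$$
v_i(t)=a_i(t_i)\,w(t),\qquad a_i>0,\quad w\ge0,\quad E[w]<\infty, \tag{1}
$$
with all functions measurable. *Private values* are the case $w=1$, and *common values* the case $a_1=a_2=1$. In general, $w$ can be read as the quality of the prize and $1/a_i$ as bidder $i$'s cost of effort.

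A *strategy* $\sigma_i$ is a transition probability from $T_i$ to $[0,\infty)$. We identify strategies that agree $P_i$-almost everywhere. A strategy is *pure* if almost every type makes a deterministic bid. A *best bid* of a type is one that maximizes his interim payoff against $\sigma_j$. A pair of strategies is an *equilibrium* if almost every type of each bidder makes a best bid with probability one.

### 2.1 Equilibria and optimal strategies

Dividing bidder $i$'s payoff by $a_i(t_i)$ does not change his best bids. We call the result his *normalized payoff*. Define his *weighted bid distribution* and his *normalized cost* by
$$
\mu_i(B)=E\!\left[\frac{\mathbf 1\{b_i\in B\}}{a_i(t_i)}\right],\qquad C_i(\sigma_i)=\int b\,d\mu_i(b).
$$
With common values, $\mu_i$ is the ordinary distribution of $b_i$.

Let $\Sigma_i$ be the set of strategies with $C_i<\infty$. On $\Sigma_1\times\Sigma_2$ define
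$$
\Phi_\lambda(\sigma_1,\sigma_2)=E\big[w\,(\mathbf 1\{b_1>b_2\}+\lambda\mathbf 1\{b_1=b_2\})\big]-C_1(\sigma_1)+C_2(\sigma_2).
$$
The expected normalized payoffs of the two bidders are
$$
\Phi_\lambda-C_2\qquad\text{and}\qquad E[w]-\Phi_\lambda-C_1. \tag{2}
$$
A bidder cannot affect his opponent's cost. Hence bidder 1 acts as if he maximizes $\Phi_\lambda$, and bidder 2 as if he minimizes it. Write
$$
\underline\Phi(\sigma_1)=\inf_{\sigma_2\in\Sigma_2}\Phi_\lambda(\sigma_1,\sigma_2),\qquad
\overline\Phi(\sigma_2)=\sup_{\sigma_1\in\Sigma_1}\Phi_\lambda(\sigma_1,\sigma_2).
$$

**Proposition 1.**

1. *The functions $\underline\Phi$ and $\overline\Phi$ do not depend on $\lambda$. The first has a maximum, the second has a minimum, and both equal the same number $V$.*
2. *Let $O_1$ be the set of maximizers of $\underline\Phi$ and $O_2$ the set of minimizers of $\overline\Phi$. For every $\lambda$, the set of equilibria is $O_1\times O_2$.*

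The proof is in the Appendix. We call the elements of $O_i$ *optimal*. Each $O_i$ is convex, and the average of two different pure strategies is not pure. This gives the following fact.

**Observation 1.** *If every strategy in $O_i$ is pure, then $O_i$ has a single element.*

## 3 The general case

Our first theorem needs no assumption on the prior.

**Theorem 1.** *There is a nonincreasing function $g:(0,\infty)\to[0,\infty)$ such that the following statements hold in every equilibrium.*

1. *On $(0,\infty)$, both $\mu_1$ and $\mu_2$ have density $g$.*
2. *Suppose $g$ is constant on $[\alpha,\beta]\subset(0,\infty)$. Then, with probability one, a bidder whose bid lies in $[\alpha,\beta]$ has both $\alpha$ and $\beta$ among his best bids.*

*Proof of Theorem 1.* Fix an equilibrium. Each $\mu_i$ is finite on $[\alpha,\infty)$ for every $\alpha>0$, because $C_i<\infty$. Take $0<\alpha<\beta$ and put
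$$
D=E\big[w\,\mathbf 1\{\alpha\le b_1<b_2\le\beta\}\big].
$$
By Proposition 1, the strategies form an equilibrium when $\lambda=1$. Under this rule, consider two deviations.

First, let bidder 1 raise his bid to $\beta$ whenever it lies in $[\alpha,\beta]$. He gains the prize exactly when $\alpha\le b_1<b_2\le\beta$. His expected normalized payoff therefore changes by $D-\int_{[\alpha,\beta]}(\beta-b)\,d\mu_1$.

Second, let bidder 2 lower his bid to $\alpha$ whenever it lies in $[\alpha,\beta]$. He loses the prize on the same event. His expected normalized payoff changes by $\int_{[\alpha,\beta]}(b-\alpha)\,d\mu_2-D$.

Neither change is positive, so
$$
\int_{[\alpha,\beta]}(b-\alpha)\,d\mu_2\;\le\; D\;\le\;\int_{[\alpha,\beta]}(\beta-b)\,d\mu_1. \tag{3}
$$
Taking $\lambda=0$ and exchanging the bidders, we also have
$$
\int_{[\alpha,\beta]}(b-\alpha)\,d\mu_1\;\le\;\int_{[\alpha,\beta]}(\beta-b)\,d\mu_2. \tag{4}
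$$
Adding (3) and (4), with $\mu=\mu_1+\mu_2$, gives
$$
\int_{[\alpha,\beta]}(\alpha+\beta-2b)\,d\mu\ge0. \tag{5}
$$

Inequality (5) implies $\mu(\{\beta\})\le\mu([\alpha,\beta))$. Letting $\alpha\uparrow\beta$ shows that $\mu$ has no positive atom. Thus $H(b)=-\mu((b,\infty))$ is continuous on $(0,\infty)$, and integration by parts turns (5) into
$$
\frac1{\beta-\alpha}\int_\alpha^\beta H(b)\,db\ \ge\ \frac{H(\alpha)+H(\beta)}2. \tag{6}
$$

It follows that $H$ is concave. Otherwise, $H$ would lie strictly below one of its chords at some point. On the maximal open interval around that point on which this remains true, (6) would fail.

Consequently, $\mu$ has the nonincreasing density $H'$ on $(0,\infty)$, and each $\mu_i$ has a density $g_i$ there. Let $\alpha$ be a Lebesgue point of both $g_1$ and $g_2$. Divide (3) and (4) by $(\beta-\alpha)^2/2$ and let $\beta\downarrow\alpha$. We obtain $g_2(\alpha)\le g_1(\alpha)$ and $g_1(\alpha)\le g_2(\alpha)$. Hence $g_1=g_2=H'/2$ almost everywhere. We let $g$ be the right-continuous version of this function.

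By Proposition 1, any optimal strategy of bidder 1 forms an equilibrium with any optimal strategy of bidder 2. All optimal strategies therefore have the same density $g$. This proves part 1.

If $g$ is constant on $[\alpha,\beta]$, the two outer terms of (3) are equal, and so are the two sides of (4). Each of the four deviations used above then has expected gain zero. Conditional on the deviator's type and bid, the gain is almost surely nonpositive, so it is almost surely zero. The tie-breaking rule does not matter here, because neither bidder has an atom at $\alpha$ or $\beta$. This proves part 2. ∎

Put $C=\int_0^\infty b\,g(b)\,db$. Theorem 1 gives $C_1=C_2=C$, and $\Phi_\lambda=V$ in equilibrium. Together with (2), this yields the following.

**Corollary 1.** *In every equilibrium, the expected normalized payoffs are $V-C$ and $E[w]-V-C$. With private values, bidder 1 wins with probability $V$ in every equilibrium. With common values, both bidders have the same bid distribution, and this distribution, the expected revenue $2C$ and both expected payoffs are the same in all equilibria.*

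The equality of the two bid distributions found by Einy et al. (2017) thus requires neither monotonicity nor any particular form of information.

## 4 The finite case

In this section each $T_i$ is finite and every type has positive probability. Define the matrix
$$
A_i(t_i,t_j)=v_i(t)\,P(t_j\mid t_i).
$$
Let $G_j(b\mid t_j)$ be the distribution function of the bids of type $t_j$. By Theorem 1 there are no positive atoms in equilibrium, so type $t_i$'s payoff from a bid $b>0$ is
$$
\sum_{t_j}A_i(t_i,t_j)\,G_j(b\mid t_j)-b. \tag{7}
$$

Siegel's (2014) monotonicity condition requires every column of $A_i$ to be increasing. We instead use a version of the usual nondegeneracy condition for bimatrix games.

**Definition 1.** The auction is *nondegenerate* if, for $i=1,2$ and every nonnegative vector $\eta\in\mathbb R^{T_j}$, at most $|\operatorname{supp}\eta|$ coordinates of $A_i\eta$ equal 1.

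In the example of the Introduction, $A_i$ has rows $(3,1)$ and $(2,6)$, and the condition holds. The next proposition, proved in the Appendix, shows that it holds generically.

**Proposition 2.** *Fix strictly positive values such that different types of a bidder have different value vectors $v_i(t_i,\cdot)$. Then the auction is nondegenerate for all priors in an open set of full Lebesgue measure in the simplex.*

A pair of nonnegative vectors $(\xi_1,\xi_2)\in\mathbb R^{T_1}\times\mathbb R^{T_2}$ is *balanced* if
$$
(A_i\xi_j)(t_i)=1\quad\text{for all }t_i\in\operatorname{supp}\xi_i\text{ and }i=1,2.
$$
When $\xi_i$ lists the bid densities of bidder $i$'s types at some bid, these are the first-order conditions for (7).

**Lemma 1.** *Let the auction be nondegenerate. In a balanced pair, the two supports have the same size and each vector determines the other. A balanced pair is also determined by its supports, so there are only finitely many balanced pairs.*

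*Proof of Lemma 1.* Equality of the sizes follows by applying Definition 1 to each bidder.

Let $(\xi_1,\xi_2)$ and $(\xi_1',\xi_2)$ be balanced, and put $I=\operatorname{supp}\xi_1\cup\operatorname{supp}\xi_1'$. Since $A_1\xi_2=1$ on $I$, we have $|I|\le|\operatorname{supp}\xi_2|$. Suppose $\xi_1\ne\xi_1'$, labelled so that $\xi_1'-\xi_1$ has a negative coordinate. Let $\zeta=\xi_1+r(\xi_1'-\xi_1)$, with $r$ as large as possible subject to $\zeta\ge0$. Then $\operatorname{supp}\zeta$ is a proper subset of $I$, and $A_2\zeta=1$ on $\operatorname{supp}\xi_2$. Definition 1 gives $|\operatorname{supp}\xi_2|\le|\operatorname{supp}\zeta|<|I|$, a contradiction. The same argument applies with the bidders exchanged.

Finally, if $(\xi_1,\xi_2)$ and $(\xi_1',\xi_2')$ are balanced and have the same supports, then $(\xi_1',\xi_2)$ is balanced. Hence $\xi_1'=\xi_1$ and $\xi_2'=\xi_2$. ∎

**Theorem 2.** *A nondegenerate auction has exactly one equilibrium. This equilibrium is described by finitely many bids $0=\beta_0<\beta_1<\dots<\beta_L$ and nonzero balanced pairs $(\xi_1^k,\xi_2^k)$, $k=1,\dots,L$, as follows.*

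1. *On $(\beta_{k-1},\beta_k)$, type $t_i$ bids with constant density $\xi_i^k(t_i)$. He puts all remaining probability on zero.*
2. *The number $\sum_{t_i}P_i(t_i)\xi_i^k(t_i)/a_i(t_i)$ is the same for both bidders and strictly decreases in $k$. In particular, no pair of supports is used on two different intervals.*

*Proof of Theorem 2.* An equilibrium exists by Proposition 1. By Theorem 1, in any equilibrium each type has a bid density on $(0,\infty)$. Let $\gamma_i(b)\in\mathbb R^{T_i}$ be the vector of these densities for bidder $i$.

We first show that $(\gamma_1(b),\gamma_2(b))$ is balanced for almost every $b>0$. Outside a Lebesgue null set, all the distribution functions are differentiable at $b$, with the derivatives given by $\gamma_1(b)$ and $\gamma_2(b)$. Outside a further null set, $b$ is a best bid for every type whose density at $b$ is positive. For each such type, the derivative of (7) vanishes at $b$, which is the required condition.

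Now let $\sigma_1,\sigma_1'\in O_1$ and $\sigma_2\in O_2$. Both $(\sigma_1,\sigma_2)$ and $(\sigma_1',\sigma_2)$ are equilibria, so Lemma 1 gives $\gamma_1(b)=\gamma_1'(b)$ almost everywhere. The two strategies therefore agree on $(0,\infty)$, and hence also at zero. The same argument applies to bidder 2. This proves uniqueness.

For almost every $b$,
$$
g(b)=\sum_{t_i}\frac{P_i(t_i)}{a_i(t_i)}\,\gamma_i(b)(t_i),\qquad i=1,2.
$$
There are finitely many balanced pairs, so $g$ takes finitely many values. It is nonincreasing, and it eventually vanishes because $C<\infty$. Hence there are bids $0=\beta_0<\dots<\beta_L$ such that $g$ equals a constant $g_k$ on $(\beta_{k-1},\beta_k)$ and vanishes above $\beta_L$, where $g_1>\dots>g_L>0$.

Fix one of these open intervals, and call a type *active* if he bids in it with positive probability. Take an active type and any $\beta$ in the interval. He bids with positive probability in some closed subinterval that has $\beta$ as an endpoint. By part 2 of Theorem 1, $\beta$ is a best bid for him. His payoff is thus constant on the whole interval.

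It follows that, for almost every $b$ in the interval, $(A_i\gamma_j(b))(t_i)=1$ for every active type $t_i$. For almost every $b'$ in the interval, $\gamma_i(b')$ is supported on active types. Hence $(\gamma_1(b'),\gamma_2(b))$ is balanced for all $b,b'$ outside a null set. By Lemma 1, $\gamma_1$ and $\gamma_2$ are almost everywhere constant on the interval. This proves part 1.

Part 2 follows from $g_1>\dots>g_L$ and the last assertion of Lemma 1. ∎

The form of this equilibrium resembles that of solutions to nondegenerate separated continuous linear programs (Weiss, 2008), although we do not use that theory. Three remarks show the limits of Theorem 2.

**Remark 1: Nondegeneracy cannot be dropped.**

Let values be private. Bidder 1 has value 3 or 6, and bidder 2 has value 1 or 2. The value pairs $(3,2)$ and $(6,1)$ each have probability $1/3$. The other two pairs each have probability $1/6$.

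Let bidder 2 bid zero when his value is 1, and uniformly on $[0,2]$ otherwise. Since $A_1(3,2)=A_1(6,2)=2$, both types of bidder 1 are indifferent among all bids in $(0,2]$. Let their distribution functions $F_3$ and $F_6$ satisfy
$$
\tfrac23F_3(b)+\tfrac13F_6(b)=b/2\qquad\text{on }[0,2].
$$
Bidder 2's high type then earns zero throughout $[0,2]$. His low type earns $\frac13F_3(b)+\frac23F_6(b)-b\le0$. Every such pair $(F_3,F_6)$ therefore gives an equilibrium.

If both distributions are uniform on $[0,2]$, expected revenue is $3/2$. If they are uniform on $[0,4/3]$ and $[4/3,2]$, respectively, it is $5/3$.

The model of Chi (2018) is also non-generic. When signals are conditionally independent given a binary common value, all rows of $A_i$ lie on one line.

**Remark 2: Separability cannot be dropped.**

Let each bidder have four independent and equally likely types. A bidder of type $s$ who faces type $r$ values the prize at $4A(s,r)$, where
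$$
A=\begin{pmatrix}4&1&5&6\\7&4&4&5\\4&5&5&2\\3&4&8&5\end{pmatrix}.
$$
Fix an ordering of the types. Let the types of each bidder bid uniformly on consecutive intervals in this order, starting at zero, with type $r$ using an interval of length $A(r,r)$.

The payoff of type $s$ is linear on each interval, and it changes by $A(s,r)-A(r,r)$ across the interval of type $r$. Its values at the five endpoints are listed below. The endpoints of the type's own interval are in bold.

| Type | Order $(1,2,3,4)$ | Order $(3,4,1,2)$ |
|---|---|---|
| 1 | **0**, **0**, −3, −3, −2 | 0, 0, **1**, **1**, −2 |
| 2 | 0, **3**, **3**, 2, 2 | 0, −1, −1, **2**, **2** |
| 3 | 0, 0, **1**, **1**, −2 | **0**, **0**, −3, −3, −2 |
| 4 | 0, −1, −1, **2**, **2** | 0, **3**, **3**, 2, 2 |

Both orders give equilibria, with expected revenues 17 and 19. All comparisons with other endpoints are strict. The two equilibria therefore persist in every nearby symmetric auction, including the nondegenerate ones.

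**Remark 3: The number of bidders matters.**

With three or more bidders, there can be a continuum of equilibria even under complete information (Baye, Kovenock and de Vries, 1996).

## 5 The continuous case

We begin with a sufficient condition for uniqueness. It applies when a bidder's stake varies continuously among types who share the same assessment of the opponent.

**Proposition 3.** *Suppose that*
$$
v_i(t)\,P(dt_j\mid t_i)=\rho(t_i)\,\kappa(dt_j\mid z(t_i)),
$$
*where $z$ is a measurable map into a standard Borel space, $\rho>0$ is measurable, and $\kappa$ is a kernel of finite measures. If the conditional distribution of $\rho$ given $z$ is almost surely atomless, then bidder $i$ has exactly one optimal strategy, and it is pure.*

*Proof of Proposition 3.* Fix $\sigma_j\in O_j$. Bidder $i$'s interim payoff has the form $\rho R(z,b)-b$.

Fix $z$ and $\rho<\rho'$, and let $b$ and $b'$ be best bids for $\rho$ and $\rho'$, respectively. If $b>b'$, then
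$$
\rho\,[R(z,b)-R(z,b')]\ge b-b'>0.
$$
The first inequality becomes strict when $\rho'$ replaces $\rho$, which contradicts the optimality of $b'$. Hence $b\le b'$.

For fixed $z$, the open intervals spanned by pairs of best bids are therefore disjoint for different values of $\rho$. So only countably many values of $\rho$ have more than one best bid.

Every $\sigma_i\in O_i$ is a best reply to $\sigma_j$. Conditional on $z$, the types who randomize under $\sigma_i$ thus have probability zero. Observation 1 completes the proof. ∎

For example, start from arbitrary signals $(z_1,z_2)$ and a common value $w(z_1,z_2)$. Let each bidder privately observe, in addition, an independent factor $a_i$ with an atomless distribution. However small the dispersion of these factors, the equilibrium is unique and pure. Purification by private shocks goes back to Harsanyi (1973). Here it also gives uniqueness, because $O_i$ is convex.

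We next turn to one-dimensional types, with no added shocks. Let $T_1=T_2=[0,1]$. Assume that:

- $w$ is continuous and strictly positive;
- $a_i$ is continuous, and strictly positive except possibly at the null type $0$;
- $v_i$ is strictly increasing in $t_i$.

The private-value model $v_i=t_i$ is included. Let $\mathcal D^1$ be the set of all probability densities on $[0,1]^2$, with the $L^1$ metric. Let $\mathcal D^0$ be the set of continuous probability densities, with the uniform metric. Both spaces are complete.

**Theorem 3.** *In each of $\mathcal D^1$ and $\mathcal D^0$, the densities for which the auction has a unique equilibrium, and this equilibrium is pure, form a dense $G_\delta$ set.*

*Proof of Theorem 3.* The Appendix shows that the set is a $G_\delta$. Here we show that it is dense. Strictly positive continuous densities are dense in both spaces, so it suffices to approximate such a density $f$ uniformly.

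Let $\varphi_n:[0,1]\to[0,1]$ map each interval $[k/n,(k+1)/n]$ onto itself by a rescaled Cantor function. Then $\varphi_n$ is continuous and nondecreasing, and it is within $1/n$ of the identity. Its nondegenerate level intervals cover a set of full Lebesgue measure. Define
$$
f_n(t)=c_n\,\frac{(fw)(\varphi_n(t_1),\varphi_n(t_2))}{w(t)},
$$
where the constant $c_n$ makes $f_n$ integrate to one. Then $c_n\to1$ and $f_n\to f$ uniformly.

Put $z(t_1)=\varphi_n(t_1)$ and $k(z,t_2)=(fw)(z,\varphi_n(t_2))$. For $t_1>0$,
$$
v_1(t)\,f_n(t_2\mid t_1)=\rho(t_1)\,k(z(t_1),t_2),
\qquad\text{where}\quad
\frac1{\rho(t_1)}=\int_0^1\frac{k(z(t_1),t_2)}{v_1(t_1,t_2)}\,dt_2 .
$$
Since $v_1$ is strictly increasing in $t_1$, the function $\rho$ is strictly increasing on each level interval of $z$. Conditional on $z$, the type $t_1$ almost surely has a density on such an interval. The conditional distribution of $\rho$ is therefore atomless.

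Proposition 3 applies to bidder 1, and in the same way to bidder 2. Hence the auction with density $f_n$ has a unique equilibrium, and it is pure. ∎

## 6 Applications to contest theory

### 6.1 Correlation devices

Suppose that, before bidding, the bidders privately observe signals $r_1$ and $r_2$ with values in standard Borel spaces. The signals may be correlated with each other, but they are independent of $t$. An equilibrium of this extended auction is a *correlated equilibrium*.

Pavlov (2023) shows that such signals do not change the payoffs of two bidders under complete information or independent private values. The following result covers correlated types. Its proof uses the observation of Forges (1990) that, in a correlated equilibrium of a zero-sum game, each player's conditional belief about his opponent is an optimal strategy.

**Proposition 4.** *Every correlated equilibrium has the same density $g$ and the same expected normalized payoffs as the equilibria of the original auction. If the original auction has a unique equilibrium, every correlated equilibrium induces the same joint distribution of types and bids as that equilibrium.*

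In the generic cases of Theorems 2 and 3, an extraneous correlation device therefore has no effect on the outcome.

### 6.2 What bids reveal about information

Theorem 1 gives a prediction that does not depend on what the bidders know. For an observer who sees only the distribution of each bidder's bids, it is the only such prediction.

**Corollary 2.** *Two distribution functions $G_1,G_2$ on $[0,\infty)$ are the equilibrium bid distributions of some common-value auction if and only if they are equal, are concave and have a finite mean. In that case, they also arise under complete information.*

*Proof of Corollary 2.* Necessity follows from Theorem 1. For sufficiency, we use Khinchine's theorem (Feller, 1971, Section V.9). It states that a concave distribution function on $[0,\infty)$ is that of a product $\theta U$, where $\theta\ge0$ and $U$ is independent of $\theta$ and uniform on $[0,1]$. If the mean is finite, then $E[\theta]<\infty$.

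Let $t_1=t_2=w=\theta$. It is an equilibrium for both bidders to bid uniformly on $[0,\theta]$, and this equilibrium has the required distribution. ∎

If the density of bids rises anywhere on $(0,\infty)$, the data reject the common-value model under every information structure. If the two bidders have the same concave bid distribution with a finite mean, that distribution cannot reveal whether they have any private information.

## 7 Conclusion

We have shown that a two-bidder all-pay auction with private or common values generically has a unique equilibrium, however strongly the types are correlated. With finitely many types, the equilibrium consists of finitely many uniform pieces, ordered by their weighted bid density. For every prior, that density is nonincreasing, common to the two bidders and independent of the equilibrium.

Some questions remain. Theorem 3 is a statement about typical densities, so it does not decide uniqueness for a given parametric family. Proposition 4 does not cover mediators who collect reports about types. Finally, Remark 2 shows that a uniqueness theorem for general interdependent values would need further assumptions.

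## Appendix: Remaining proofs

We use two standard results.

**Fact A** (Balder, 1988, Section 2). Let $(S,m)$ be a standard Borel probability space. Let $X(m)$ be the set of transition probabilities from $S$ to $[0,1]$, identified when they agree $m$-almost everywhere. In the weak topology, $X(m)$ is convex, compact and metrizable. Suppose $h(s,\theta)$ is jointly measurable and $|h|$ is bounded by an integrable function of $s$. If $h$ is upper semicontinuous (continuous) in $\theta$, then
$$
x\mapsto\iint h(s,\theta)\,x(d\theta\mid s)\,m(ds)
$$
is upper semicontinuous (continuous).

**Fact B** (Fan, 1953). Let $X$ be a compact convex subset of a Hausdorff topological vector space, and let $Y$ be a convex set. If $F:X\times Y\to\mathbb R$ is affine in each argument and upper semicontinuous in the first, then $\max_x\inf_yF=\inf_y\max_xF$.

*Proof of Proposition 1.* Write $\bar w_i(t_i)=E[w\mid t_i]$. Against a strategy $\sigma_2$, bidder 1's normalized interim payoff is
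$$
\pi_\lambda(t_1,b)=\int w(t)\big[\sigma_2([0,b)\mid t_2)+\lambda\sigma_2(\{b\}\mid t_2)\big]P(dt_2\mid t_1)-\frac b{a_1(t_1)} .
$$
We have $\pi_0\le\pi_\lambda\le\pi_1$. For $b'>b$, we also have
$$
\pi_1(t_1,b)\le\pi_0(t_1,b')+\frac{b'-b}{a_1(t_1)}.
$$
Hence $\pi^*(t_1)=\sup_b\pi_\lambda(t_1,b)$ does not depend on $\lambda$, and it equals the supremum of $\pi_0(t_1,b)$ over rational $b$. In particular, $\pi^*$ is measurable, and $0\le\pi^*\le\bar w_1$.

Given $\varepsilon>0$, let each type choose the first rational bid, in a fixed enumeration, at which $\pi_0>\pi^*-\varepsilon$. This bid satisfies $b/a_1\le\bar w_1+\varepsilon$, so the resulting strategy belongs to $\Sigma_1$. For $\sigma_2\in\Sigma_2$, it follows from (2) that
$$
\overline\Phi(\sigma_2)=E[\pi^*(t_1)]+C_2(\sigma_2), \tag{8}
$$
which does not depend on $\lambda$. A strategy $\sigma_1\in\Sigma_1$ attains this supremum if and only if it almost surely makes a best bid.

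A bid above $a_1\bar w_1$ gives a negative payoff, whereas a bid of zero gives a nonnegative one. Every best reply therefore belongs to $\Sigma_1$. The corresponding statements hold for bidder 2. Thus the equilibria are exactly the saddle points of $\Phi_\lambda$, that is, the pairs with $\underline\Phi(\sigma_1)=\overline\Phi(\sigma_2)$.

It remains to show that a saddle point exists. Identify $x\in X(P_1)$ with the strategy that draws $\theta$ from $x(\cdot\mid t_1)$ and bids $\theta a_1\bar w_1$. Replacing bids above $a_1\bar w_1$ by zero does not lower $\Phi_1$. Hence
$$
\sup_{x\in X(P_1)}\Phi_1(x,\sigma_2)=\overline\Phi(\sigma_2).
$$
The function $\pi_1(t_1,\theta a_1\bar w_1)$ is upper semicontinuous in $\theta$, and its absolute value is at most $\bar w_1$. By Fact A, $\Phi_1(\cdot,\sigma_2)$ is upper semicontinuous on $X(P_1)$.

Fact B now gives a strategy $\sigma_1^*$ with $\underline\Phi(\sigma_1^*)=\inf\overline\Phi$. Exchanging the bidders and taking $\lambda=0$ gives a strategy $\sigma_2^*$ with $\overline\Phi(\sigma_2^*)=\sup\underline\Phi$. Since $\underline\Phi(\sigma_1)\le\overline\Phi(\sigma_2)$ for all pairs, both parts of the proposition follow. ∎

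*Proof of Proposition 2.* Consider a prior with full support. Suppose Definition 1 fails for bidder $i$ and a vector $\eta$. Then $\eta\neq0$. Let $J=\{r_1,\dots,r_k\}$ be its support, and let $s_0,\dots,s_k$ be distinct types at which $A_i\eta=1$.

Writing bidder $i$'s type first, consider the square matrix with rows
$$
\big(v_i(s_l,r_1)P(s_l,r_1),\ \dots,\ v_i(s_l,r_k)P(s_l,r_k),\ P_i(s_l)\big),\qquad l=0,\dots,k.
$$
It annihilates the vector $(\eta(r_1),\dots,\eta(r_k),-1)$, so its determinant is zero. This determinant is a homogeneous polynomial in the entries of $P$. We show that it is not the zero polynomial by evaluating it at a suitable array $P$. Unspecified entries are zero, and $e_l$ denotes the $l$th unit vector of $\mathbb R^k$.

If $J\ne T_j$, choose $r_0\notin J$ and set $P(s_l,r_l)=1$ for $l=0,\dots,k$. The rows are $(0,1)$ and $(v_i(s_l,r_l)e_l,1)$ for $l\geq1$. They are linearly independent.

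If $J=T_j$, number $J$ so that $v_i(s_0,r_1)\ne v_i(s_1,r_1)$. Set $P(s_0,r_1)=1$ and $P(s_l,r_l)=1$ for $l\ge1$. The first two rows span the same plane as $(e_1,0)$ and $(0,1)$, so the rows are again linearly independent.

There are finitely many choices of $i$, $J$ and $\{s_0,\dots,s_k\}$. The degenerate priors with full support thus lie in the union of the zero sets of finitely many nonzero homogeneous polynomials. This union is closed and has measure zero in the simplex. ∎

*Proof of Theorem 3: the $G_\delta$ property.* Let $M=\max w$, and let $X=X(m)$ with $m$ the Lebesgue measure on $[0,1]$. Identify $x\in X$ with the strategy of bidder $i$ that draws $\theta$ from $x(\cdot\mid t_i)$ and bids $\theta Ma_i(t_i)$. For every density $f$, every optimal strategy has a representation of this form. We add a superscript $f$ to indicate the density.

We need two properties of $\underline\Phi^f$ on $X$.

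First, it is upper semicontinuous. Indeed, it is the infimum over $\sigma_2$ of the functions $\Phi_1^f(\cdot,\sigma_2)$, and each of these is upper semicontinuous by Fact A.

Second,
$$
|\underline\Phi^f(x)-\underline\Phi^{f'}(x)|\le2M\|f-f'\|_1\qquad\text{for all }x\in X. \tag{9}
$$
To see this, note that the infimum over bidder 2's strategies can be restricted to $X$, because bids above $Ma_2$ are dominated by zero. For $x,y\in X$, we have $\Phi_\lambda^f(x,y)=\int f\psi$, where $\psi$ does not depend on $f$ and $|\psi|\le2M$. This gives (9). The value $V^f=\max_X\underline\Phi^f$ satisfies the same bound.

Let $f_1$ be the first marginal of $f$, and define
$$
\Lambda^f(x)=\inf_{u}\iint(\theta-u(t_1))^2\,x(d\theta\mid t_1)\,f_1(t_1)\,dt_1,
$$
where $u$ ranges over measurable functions from $[0,1]$ to $[0,1]$. This is the expected conditional variance of $\theta$, so it vanishes exactly when $x$ is pure under $f$. By Fact A, it is an infimum of continuous functions of $x$, and hence it is upper semicontinuous. Moreover, $|\Lambda^f-\Lambda^{f'}|\le\|f-f'\|_1$.

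For $\varepsilon>0$, let $\mathcal F_\varepsilon$ be the set of densities $f$ for which bidder 1 has an optimal strategy $x\in X$ with $\Lambda^f(x)\ge\varepsilon$. We claim that $\mathcal F_\varepsilon$ is closed in $L^1$.

Let $f_n\in\mathcal F_\varepsilon$ converge to $f$, with corresponding strategies $x_n$. Passing to a subsequence, we may assume $x_n\to x$ in $X$. By upper semicontinuity and (9),
$$
\underline\Phi^f(x)\ge\limsup_n\underline\Phi^f(x_n)=\lim_n V^{f_n}=V^f.
$$
So $x$ is optimal under $f$. In the same way, $\Lambda^f(x)\ge\varepsilon$. This proves the claim.

The densities for which all optimal strategies of bidder 1 are pure form the complement of $\bigcup_k\mathcal F_{1/k}$, which is a $G_\delta$ in $\mathcal D^1$. The same holds for bidder 2. By Observation 1, the intersection of these two sets is exactly the set in the theorem. Since the inclusion of $\mathcal D^0$ in $\mathcal D^1$ is continuous, the corresponding set in $\mathcal D^0$ is a $G_\delta$ as well. ∎

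*Proof of Proposition 4.* The extended auction satisfies (1), so Proposition 1 and Theorem 1 apply to it. For a strategy $\sigma_2$ of the extended auction with finite normalized cost, define
$$
\sigma_2^{r_1}(\cdot\mid t_2)=E\big[\sigma_2(\cdot\mid t_2,r_2)\,\big|\,r_1\big].
$$
The signals are independent of $t$. Hence type $(t_1,r_1)$ faces the same problem as type $t_1$ does against $\sigma_2^{r_1}$ in the original auction. Also, $C_2(\sigma_2)=E[C_2(\sigma_2^{r_1})]$. Formula (8) therefore gives
$$
\overline\Phi^{\,\mathrm{ext}}(\sigma_2)=E\big[\overline\Phi(\sigma_2^{r_1})\big]\ge V.
$$
Equality holds if $\sigma_2$ ignores $r_2$ and belongs to $O_2$. The extended auction thus has value $V$.

If $\sigma_2$ is optimal in the extended auction, the expectation above equals $V$, while each $\overline\Phi(\sigma_2^{r_1})$ is at least $V$. Hence $\sigma_2^{r_1}\in O_2$ almost surely. Symmetrically, $\sigma_1^{r_2}\in O_1$ almost surely for every optimal $\sigma_1$.

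In a correlated equilibrium, each weighted bid distribution is therefore an average of measures with density $g$ on $(0,\infty)$, and so has density $g$ itself. Corollary 1 then gives the statement about payoffs.

Finally, suppose $(\sigma_1^*,\sigma_2^*)$ is the only equilibrium of the original auction. Then $\sigma_2^{r_1}=\sigma_2^*$ and $\sigma_1^{r_2}=\sigma_1^*$ almost surely. Conditional on $(t,r_1)$, the two bids are independent, with laws $\sigma_1(\cdot\mid t_1,r_1)$ and $\sigma_2^*(\cdot\mid t_2)$. Averaging the first law over $r_1$ gives $E[\sigma_1^{r_2}]=\sigma_1^*$. Conditional on $t$, the bids thus have the law $\sigma_1^*(\cdot\mid t_1)\otimes\sigma_2^*(\cdot\mid t_2)$. ∎
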